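\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{Global existence and accelerated invasion\\ in a predator-prey model with strong prey-taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the prey-taxis system
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\big(\sigma-a(1-F(v))-u\big), & x\in\R^n,\ t>0,\\
v_t=d\Delta v+r\big(f(v)-buF(v)\big), & x\in\R^n,\ t>0,
\end{cases}
\]
when a localized predator population is released among prey at carrying capacity. Linearization predicts the invasion speed $2\sqrt\sigma$ for every $\chi$. We show that this prediction fails: for large $\chi$ the coexistence state spreads at a speed bounded above and below by constant multiples of $\sqrt\chi$. This holds in every dimension if $f/\sqrt F$ has a negative derivative, $f(0)>0$ and $ab/r$ is small. For $n=1$ it holds for general prey growth, including the logistic law, if $rb$ is small. The solutions are classical and bounded for $n\le2$, and weak for $n\ge3$.

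\medskip\noindent
{\bf Key words:} prey-taxis; spreading speed; linear determinacy; weighted energy\\
{\bf MSC 2020:} 35B40 (primary); 35K57, 92C17, 92D25 (secondary)
\end{abstract}

\section{Introduction}

A predator released into a habitat containing only its prey typically advances behind a front. In reaction-diffusion models the speed of this front can often be read off from the linearization at the predator-free state, a principle known as linear determinacy. Many predators, however, drift toward higher prey densities, and since the work of Kareiva and Odell \cite{KO} this has been described by a prey-taxis term. Such a term is quadratic at the predator-free state, so the linearization does not see it. Yet an invading predator depletes the prey behind itself, and thus creates a gradient that points into uninvaded territory. This paper determines the effect of that gradient when the taxis is strong.

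\head{Problem.}
We consider
\begin{equation}\label{prob}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+ug(u,v), & x\in\R^n,\ t>0,\\
v_t=d\Delta v+rR(u,v), & x\in\R^n,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=1, & x\in\R^n,
\end{cases}
\end{equation}
where $u$ and $v$ are the densities of predator and prey, and
\[
g(u,v):=\sigma-a(1-F(v))-u,\qquad R(u,v):=f(v)-buF(v).
\]
Here $\chi,d,\sigma,b>0$, $a\ge0$ and $r\ge1$. The last condition is only a normalization. The predator is a specialist with death rate $a-\sigma$ if $a>\sigma$, and a generalist if $a<\sigma$. The functional response $F$ and the prey growth $f$ belong to $C^\infty([0,1])$ and satisfy
\begin{equation}\label{Ff}
F(0)=0,\quad F(1)=1,\quad F'>0,\quad F''\le0,\qquad f>0\text{ in }(0,1),\quad f(1)=0>f'(1).
\end{equation}
This includes the Lotka--Volterra, Holling type II and Ivlev responses.

At $(u,v)=(0,1)$ the first equation linearizes to $u_t=\Delta u+\sigma u$, whose spreading speed is $2\sqrt\sigma$. For $\chi=0$ no faster spreading is possible, by comparison with this linear equation. We ask two questions. Can prey-taxis make the predator spread faster? If so, how does the speed grow with $\chi$?

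\head{Related works.}
Without taxis, predator invasions have been studied through traveling waves since Dunbar \cite{Du}, and through the Cauchy problem in \cite{D,DGM}. With prey-taxis, the analysis has concentrated on bounded domains. Jin and Wang \cite{JW} proved boundedness in two dimensions, and global stability of the coexistence state under conditions such as weak taxis or fast prey diffusion. Lee, Hillen and Lewis \cite{LHL} studied waves for a different question, namely whether predators can stop an invading prey.

More is known for logistic Keller--Segel systems, in which the population produces the signal. Suitably weak attraction leaves the speed unchanged \cite{SSX,SX}. Strong repulsion speeds up traveling waves \cite{He,AHS}, and Griette, Henderson and Turanova \cite{GHT} proved that their minimal speed is at least of order $\sqrt{|\chi|}$. These speed-up results concern one-dimensional waves and a signal solving an elliptic equation.

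For a consumed signal, acceleration has been observed in bacteria \cite{Cr} and analyzed formally \cite{NCH}. The closest rigorous work is that of Hassan, Shen and Zhang \cite{HSZ}, who treat \eqref{prob} with $a=0$, $F(v)=v$ and $f\equiv0$. They show that bounded solutions spread at a finite speed of at least $2\sqrt\sigma$. They find acceleration for large $\chi$ numerically and leave its proof open. We know of no earlier proof that prey-taxis raises the speed in \eqref{prob}.

\head{Purpose.}
We have two aims:
\begin{enumerate}
\item[1)] to construct global solutions of \eqref{prob} for large $\chi$ in every dimension;
\item[2)] to prove that the coexistence state invades at a speed of exact order $\sqrt\chi$.
\end{enumerate}

\head{Main results.}
Fix any $m\ge1$ and assume throughout that $a,b\le m$. For a number $\delta>0$ we consider the alternative hypotheses
\begin{itemize}
\item[(H1)] $2Ff'<F'f$ on $[0,1]$, and $ab/r\le\delta$;
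\item[(H2)] $n=1$, and $rb\le\delta$.
\end{itemize}
By $(u_*,v_*)$ we denote the positive solution of $g=R=0$ with the largest prey density $v_*<1$ (see Lemma \ref{steady}). The initial datum satisfies
\begin{equation}\label{init}
u_0\in C_0^\infty(\R^n),\qquad 0\le u_0\le u_*,\qquad u_0\not\equiv0.
\end{equation}

\begin{theo}\label{th1}
There is $\delta>0$, depending only on $n,d,\sigma,F,f$ and $m$, with the following property. If {\rm(H1)} or {\rm(H2)} holds, then there is $\chi_0\ge1$ such that the following is true for all $\chi\ge\chi_0$ and all $u_0$ satisfying \eqref{init}.
\begin{enumerate}
\item[\rm(i)] If $n\le2$, then \eqref{prob} has a unique global classical solution which is bounded together with its derivatives on bounded time intervals. Moreover, $u$, $v$ and $\nabla v$ are bounded in $\R^n\times(0,\infty)$.
\item[\rm(ii)] If $n\ge3$, then \eqref{prob} has a global weak solution. This means that $u\ge0$ and $0\le v\le1$, that $u,\nabla v\in L^2_{\rm loc}$ and $\nabla u\in L^{4/3}_{\rm loc}$ on $\R^n\times[0,\infty)$, and that
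\begin{align*}
-\iint u\varphi_t-\int u_0\varphi(\cdot,0)&=-\iint(\nabla u-\chi u\nabla v)\cdot\nabla\varphi+\iint ug(u,v)\varphi,\\
-\iint v\varphi_t-\int\varphi(\cdot,0)&=-d\iint\nabla v\cdot\nabla\varphi+r\iint R(u,v)\varphi
\end{align*}
for all $\varphi\in C_0^\infty(\R^n\times[0,\infty))$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th2}
In the situation of Theorem \ref{th1} there are $c_-,c_+>0$, independent of $\chi$ and $u_0$, such that the solution constructed there satisfies the following with some $C,\beta>0$.
\begin{enumerate}
\item[\rm(i)] If $n\le2$, then for all $t>0$,
\[
\sup_{|x|\le c_-\sqrt\chi\,t}\big(|u-u_*|+|v-v_*|\big)(x,t)+\sup_{|x|\ge c_+\sqrt\chi\,t}\big(u+1-v\big)(x,t)\le Ce^{-\beta t}.
\]
\item[\rm(ii)] If $n\ge3$, then for almost all $t>0$,
\begin{equation}\label{L1}
\sup_{|y|\le c_-\sqrt\chi\,t}\int_{B_1(y)}\big(|u-u_*|+|v-v_*|\big)+\sup_{|y|\ge c_+\sqrt\chi\,t}\int_{B_1(y)}(u+1-v)\le Ce^{-\beta t}.
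\end{equation}
\end{enumerate}
\end{theo}

In particular, linear determinacy fails as soon as $\chi\ge\chi_0$ and $c_-\sqrt\chi>2\sqrt\sigma$. The following models are covered.
\begin{itemize}
\item The usual prey-taxis system with logistic prey $f(v)=v(1-v)$, predator kinetics $u(aF(v)-\theta-\alpha u)$ and consumption $uF(v)$ is transformed into \eqref{prob} with $r=1$ and $b=1/\alpha$ by rescaling $u$. So (H2) holds on the line if the self-limitation $\alpha$ is large.
\item The first condition in (H1) holds for the chemostat law $f(v)=1-v$ and every $F$ as in \eqref{Ff}. It also holds for $F(v)=v$ and $f(v)=(v+k)(1-v)$ with $k>7-4\sqrt3$, which describes logistic prey with a refuge for at least $7\%$ of the carrying capacity.
\item The second condition in (H1) holds for any given $a$ and $b$ if the prey dynamics is fast enough. It is void for $a=0$. Thus the theorems apply to the system of \cite{HSZ}, with arbitrary positive coefficients and large $\chi$, once the nutrient is replenished by a term $k(1-v)$ with any $k>0$.
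\end{itemize}
We do not prove that a single asymptotic speed exists. Our lower bound also does not cover large $ab/r$, the case $f\equiv0$, or purely logistic prey with $n\ge2$.

\head{Main ideas.}
The time derivatives of
\[
\int u\log u\qquad\text{and}\qquad\frac{\chi}{2rb}\int\frac{|\nabla v|^2}{F(v)}
\]
contain the term $\chi\int\nabla u\cdot\nabla v$ with opposite signs. This cancellation comes from the theory of chemotaxis-consumption systems \cite{DLM,W}. It was used for predator-prey systems in \cite{JW} and by Heihoff and Yokota \cite{HY}, there to obtain a priori bounds. We turn it into a strict Lyapunov structure that is uniform in $\chi$.

To do so we add a mixed term, in the spirit of hypocoercivity \cite{V}, which makes $R^2$ part of the dissipation. The zero-order part of the dissipation then vanishes only at $(0,1)$ and $(u_*,v_*)$. We average the energy against a probability density of width proportional to $\sqrt\chi$, on which scale the energy flux can be absorbed. Since the energy controls $\chi|\nabla v|^2$, the Poincar\'e inequality on this scale costs no power of $\chi$. It leads to
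\[
Y'\le-\kappa\min\{Y,\,H_0-Y\}
\]
for the averaged energy $Y$, where $H_0$ is the energy of the predator-free state and $\kappa$ is independent of $\chi$. If the weight is centered at $y$, then $H_0-Y$ is initially at least of size $e^{-C|y|/\sqrt\chi}$. Hence $y$ is invaded after a time of order $|y|/\sqrt\chi$. Weighted energies are a standard tool for fronts in gradient systems \cite{R}, and lower bounds on front speeds through dissipation appear in \cite{CKOR}.

Section \ref{s2} collects preliminaries, and Section \ref{s3} proves the energy inequality. Theorem \ref{th1} is proved in Section \ref{s4}. Section \ref{s5} gives the matching upper bound and the proof of Theorem \ref{th2}.

\section{Preliminaries. Kinetic estimates, weights and local solutions}\label{s2}

In Sections \ref{s2} and \ref{s3}, the letter $C$ denotes positive constants that depend only on $n,d,\sigma,F,f$ and $m$. We call such constants \emph{structural}. By \eqref{Ff} we have $0\le F\le1$ and $0<F'(1)\le1\le F'(0)$.

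If $2Ff'<F'f$ on $[0,1]$, we put $I:=[0,1]$, and note that then $f(0)>0$. Otherwise we are in case (H2). Since $f'(1)<0$, we can then choose $\underline v\in(0,1)$ such that $2Ff'<F'f$ on $I:=[\underline v,1]$, and we require $\delta\le1$ and $\delta\sigma<f(\underline v)/F(\underline v)$. In both cases there is a structural $\rho>0$ with
\begin{equation}\label{rho}
2Ff'-F'f\le-\rho\quad\text{and}\quad f(v)\ge\frac{1-v}{C}\qquad\text{on }I.
\end{equation}
Under either hypothesis we have $ab/r\le m\delta$.

\begin{lem}\label{steady}
The equations $g=R=0$ have exactly one solution $(u_*,v_*)$ with $u_*>0$ and $v_*\in I$. It satisfies $1/C\le u_*\le\sigma$ and $0<1-v_*\le Cb$. With $z:=|v-v_*|$, we have for all $u\ge0$ and $v\in I$
\begin{gather}
z^2/C\le(v_*-v)R(u_*,v)\le Cz^2,\label{mono}\\
z\le C\big(|R(u,v)|+|u-u_*|\big),\qquad\text{and}\qquad z\le C|R(u,v)|\ \text{ if }(u-u_*)(v-v_*)\ge0.\label{zR}
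\end{gather}
\end{lem}

\begin{proof}
On $I\setminus\{0\}$, \eqref{rho} gives
\begin{equation}\label{fF}
\Big(\frac fF\Big)'\le-\frac{\rho}{2F^2}\le\frac{\rho}{2F'(0)}\Big(\frac1F\Big)'.
\end{equation}
Hence $f/F-b(\sigma-a(1-F))$ is strictly decreasing. It is positive near the left end of $I$ and equals $-b\sigma$ at $1$. Its unique zero is $v_*$, and $u_*=f(v_*)/(bF(v_*))=\sigma-a(1-F(v_*))\in(0,\sigma]$. By \eqref{rho} we have $1-v_*\le Cbu_*$, and therefore $\sigma\le u_*+aF'(0)(1-v_*)\le Cu_*$.

By \eqref{fF}, the number $R(u_*,v)=F(v)\big[(f/F)(v)-(f/F)(v_*)\big]$ has the sign of $v_*-v$, and its modulus is at least
\[
\frac{\rho}{2F'(0)}\cdot\frac{|F(v)-F(v_*)|}{F(v_*)}\ge\frac{\rho F'(1)}{2F'(0)}\,z.
\]
Together with the Lipschitz continuity of $R(u_*,\cdot)$ this proves \eqref{mono}. Finally, \eqref{zR} follows from $R(u,v)=R(u_*,v)-b(u-u_*)F(v)$, because the two terms on the right have the same sign when $(u-u_*)(v-v_*)\ge0$.
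\end{proof}

We introduce
\begin{gather*}
L:=\log\frac u{u_*},\qquad h:=uL-u+u_*\ge0,\qquad A:=u(u-u_*)L\ge0,\qquad \omega(v):=\int_{v_*}^vF(s)\,ds,\\
Q:=(u-u_*)\omega(v)+\frac1b\int_v^{v_*}R(u_*,s)\,ds=u\omega(v)+\frac1b\int_v^{v_*}f(s)\,ds,
\end{gather*}
where $uL:=0$ at $u=0$. Then $|\omega|\le z\le1$, and $Q$ has been chosen so that
\begin{equation}\label{DQ}
Q_u=\omega,\qquad Q_v=-R/b.
\end{equation}

\begin{lem}\label{kin}
There are structural constants $M\ge e^2\sigma$, $\mu\in(0,F'(1)/4]$ and $\delta_1>0$ such that the following holds whenever $ab/r\le\delta_1$. For $u\ge0$ and $v\in I$, the function $H:=h+\mu Q$ satisfies
\begin{equation}\label{Hbd}
\frac h2+\frac{z^2}{Cb}\le H\le2h+\frac{Cz^2}{b}.
\end{equation}
Moreover,
\begin{gather}
ug\,(L+\mu\omega)-\frac{\mu r}{b}R^2\le-\frac A2-\frac{\mu r}{2b}R^2,\label{react}\\
u(|L|+z)\le C(\sqrt A+|R|)\ \text{ if }u\le M,\qquad \sqrt u\,(|L|+z)\le C\sqrt A\ \text{ if }u\ge M.\label{fluxkin}
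\end{gather}
\end{lem}

\begin{proof}
With $\tilde F:=F(v)-F(v_*)$ we have $g=-(u-u_*)+a\tilde F$ and $|\tilde F|\le\min\{1,F'(0)z\}$. Thus
\[
ug\,(L+\mu\omega)=-A+E,\qquad E:=a\tilde FuL-\mu u(u-u_*)\omega+a\mu u\tilde F\omega.
\]
Let first $u\ge M\ge e^2\sigma$. Then
\begin{equation}\label{large}
L\ge\log(M/\sigma)\ge2,\qquad h\ge u(L-1)\ge u,\qquad A\ge\tfrac12u^2L.
\end{equation}
We fix $M$ so large that $|E|\le u(mL+u+m)\le A/2$ for all such $u$ and all $\mu\le\frac14$. This gives \eqref{react}. The second part of \eqref{fluxkin} follows from \eqref{large}, and so does $\mu|(u-u_*)\omega|\le h/2$.

For $u\le M$ we have the elementary inequalities
\begin{equation}\label{small}
(u-u_*)^2\le Ch,\qquad u(u-u_*)^2+u^2L^2\le CA.
\end{equation}
With \eqref{zR} they imply the first part of \eqref{fluxkin}. The first term of $E$ is nonpositive unless $(u-u_*)(v-v_*)>0$, and in that case $z\le C|R|$. Consequently
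\[
E\le Ca|R|\sqrt A+C\mu\big(|R|\sqrt A+A\big)+Ca\mu(R^2+A)\le\big(\tfrac14+C_1\mu\big)A+C_1(a+\mu^2)R^2,
\]
where $C_1$ is structural and independent of $\mu\le\frac14$. If $C_1\mu\le\frac1{4m}$ and $ab/r\le\delta_1:=\frac{\mu}{4C_1}$, we obtain $E\le\frac A2+\frac{\mu r}{2b}R^2$, which is \eqref{react}.

Finally, \eqref{small} gives $\mu|(u-u_*)\omega|\le h/2+C\mu^2z^2$. By \eqref{mono}, the integral $\int_v^{v_*}R(u_*,s)\,ds$ lies between $z^2/C$ and $Cz^2$. As $b\le m$, \eqref{Hbd} follows once $\mu$ is fixed small enough.
\end{proof}

From now on we assume $m\delta\le\delta_1$. The value of $H$ at the predator-free state is
\[
H_0:=H(0,1)=u_*-\frac\mu b\int_{v_*}^1f\in(0,\sigma],
\]
where positivity follows from \eqref{Hbd}. We record the identity
\begin{equation}\label{HH0}
H(u,v)-H_0=u\big(L-1+\mu\omega(v)\big)+\frac\mu b\int_v^1f.
\end{equation}

For $\lambda>0$ and $y\in\R^n$ define the probability density and the average
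\[
\phi_y(x):=\prod_{i=1}^n\frac{\lambda}{2\cosh^2(\lambda(x_i-y_i))},\qquad\av{\psi}_y:=\int_{\R^n}\psi\,\phi_y.
\]
We omit the index $y$ when it is fixed.

\begin{lem}\label{weight}
We have $|\nabla\phi|\le2\sqrt n\,\lambda\phi$, $|\Delta\phi|\le4n\lambda^2\phi$ and
\begin{equation}\label{tails}
(\lambda/2)^ne^{-2\sqrt n\lambda|x-y|}\le\phi_y(x)\le(2\lambda)^ne^{-2\lambda|x-y|}.
\end{equation}
Moreover, every $\psi\in W^{1,\infty}(\R^n)$ satisfies
\begin{equation}\label{poinc}
\big\langle(\psi-\av\psi)^2\big\rangle\le4\lambda^{-2}\av{|\nabla\psi|^2}.
\end{equation}
\end{lem}

\begin{proof}
The pointwise bounds are direct computations. Since the Poincar\'e inequality passes to product measures with the same constant, it suffices to prove \eqref{poinc} for $n=1$ and $y=0$. For $x\ge0$ we have $\int_x^\infty\phi=\frac12(1-\tanh\lambda x)\le\phi(x)/\lambda$. An integration by parts gives
\[
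\int_0^\infty(\psi-\psi(0))^2\phi\le\frac2\lambda\int_0^\infty|\psi-\psi(0)|\,|\psi'|\,\phi.
\]
Now use the Cauchy--Schwarz inequality, and argue in the same way on $(-\infty,0)$.
\end{proof}

To treat all dimensions at once, fix a nonnegative $p\in C^\infty(\R)$ with $p(s)=0$ for $s\le M$ and $p(s)=s^{n+3}$ for $s\ge M+1$. For $\eps\in[0,1]$ consider
\begin{equation}\label{app}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+ug(u,v)-\eps p(u),\\
v_t=d\Delta v+rR(u,v),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=1.
\end{cases}
\end{equation}

\begin{lem}\label{local}
There are $\tm\in(0,\infty]$ and a unique smooth solution of \eqref{app} on $\R^n\times[0,\tm)$ which is bounded together with its derivatives on $\R^n\times[0,T]$ for each $T<\tm$. On each such set, $v\le1$ and $\inf v>0$. Moreover, $u>0$ for $t>0$, and if $\tm<\infty$, then $u$ is unbounded.
\end{lem}

\begin{proof}
Extend $f$ and $F$ smoothly to $\R$. The standard contraction argument for the Duhamel formulas, with $u$, $v$ and $\nabla v$ bounded and uniformly continuous, gives a unique maximal solution (compare \cite[Section 2.1]{HSZ}). Parabolic regularity gives the bounds on derivatives. The sign properties follow from the maximum principle, since $R(u,1)\le0$ and $R(u,v)\ge-bF'(0)uv$ for $v\in[0,1]$. Finally, a bound for $u$ on a bounded time interval yields one for $\nabla v$, so that the solution can be continued.
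\end{proof}

\section{A weighted energy inequality}\label{s3}

Throughout this section $(u,v)$ is the solution from Lemma \ref{local}. No constant depends on $\eps$ or $u_0$. Let $T_I>0$ be the supremum of all $T<\tm$ such that $v$ takes values in $I$ on $\R^n\times[0,T]$. Set
\begin{gather*}
K:=\frac{\chi}{2rb}\,\frac{|\nabla v|^2}{F(v)},\qquad \eta:=H(u,v)+K,\\
D:=A+\frac rbR^2+r(1+bu)K,\qquad G:=\frac{|\nabla u|^2}{2u}+\frac\eps2p(u)L.
\end{gather*}
All four functions are nonnegative for $0<t<T_I$. We will repeatedly use
\begin{equation}\label{gradK}
|\nabla v|^2\le2rbK/\chi.
\end{equation}

\subsection{A pointwise inequality}

\begin{lem}\label{point}
There are structural constants $\nu>0$ and $\chi_1\ge1$ such that for $\chi\ge\chi_1$,
\begin{equation}\label{pointineq}
\eta_t-\Delta\big(\eta+(d-1)K\big)+\nabla\cdot J\le-4\nu D-G\qquad\text{in }\R^n\times(0,T_I).
\end{equation}
Here $J:=\big(\chi u(L+\mu\omega)+\frac{\mu(d-1)}bR\big)\nabla v$, and this field satisfies $|J|\le C\sqrt\chi\,D$.
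\end{lem}

\begin{proof}
The first equation in \eqref{app} gives
\begin{equation}\label{eh}
h_t-\Delta h+\nabla\cdot(\chi uL\nabla v)=-\frac{|\nabla u|^2}{u}+\chi\nabla u\cdot\nabla v+(ug-\eps p)L.
\end{equation}
As $F$ is concave, the function $(v,\xi)\mapsto|\xi|^2/F(v)$ is convex on $(0,1]\times\R^n$. Write $R_v=f'-buF'$, so that $\nabla R=R_v\nabla v-bF\nabla u$. The second equation and \eqref{rho} then yield
\begin{align}
K_t-d\Delta K&\le\frac{\chi}{2b}\Big(\frac{2\nabla v\cdot\nabla R}{F}-\frac{F'R}{F^2}|\nabla v|^2\Big)
=-\chi\nabla u\cdot\nabla v+r\Big(\frac{2Ff'-F'f}{F}-buF'\Big)K\notag\\
&\le-\chi\nabla u\cdot\nabla v-r\big(\rho+F'(1)bu\big)K.\label{eK}
\end{align}
Next, by \eqref{DQ},
\[
Q_t-\Delta Q=\omega\,(u_t-\Delta u)-\frac Rb\big((d-1)\Delta v+rR\big)-2F\nabla u\cdot\nabla v+\frac{R_v}b|\nabla v|^2.
\]
Separating the divergence terms, we obtain
\begin{align}
Q_t-\Delta Q+\nabla\cdot\Big[\Big(\chi u\omega+\frac{d-1}bR\Big)\nabla v\Big]
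&=(ug-\eps p)\omega-\frac rbR^2+\chi uF|\nabla v|^2\notag\\
&\quad+\frac dbR_v|\nabla v|^2-(d+1)F\nabla u\cdot\nabla v.\label{eQ}
\end{align}
By \eqref{gradK}, the inequalities $\mu\le F'(1)/4$ and $R_v\le f'$, and Young's inequality, $\mu$ times the sum of the last three terms is at most
\[
\frac{F'(1)}2\,rbuK+\frac{|\nabla u|^2}{2u}+\frac C\chi\,r(1+bu)K.
\]
We add \eqref{eh}, \eqref{eK} and $\mu$ times \eqref{eQ}. The terms $\pm\chi\nabla u\cdot\nabla v$ cancel, and $L+\mu\omega\ge L/2$ wherever $p(u)>0$. In view of \eqref{react}, this proves \eqref{pointineq} with $4\nu:=\frac12\min\{\rho,\mu\}$, provided that $\chi_1$ is large enough.

Finally, \eqref{gradK} shows that
\[
|J|\le\sqrt{2\chi}\;u(|L|+z)\sqrt{rbK}+\frac C{\sqrt\chi}\cdot\frac{|R|}{\sqrt b}\sqrt{rK}.
\]
We have $A\le D$, $R^2/b\le D$, $rK\le D$ and $rbuK\le D$. The bound for $J$ therefore follows from \eqref{fluxkin}, applied separately for $u\le M$ and $u\ge M$.
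\end{proof}

We can now choose the width of the weights. We put
\begin{equation}\label{lam}
\lambda:=\ell/\sqrt\chi,
\end{equation}
where $\ell\in(0,1]$ is a structural constant so small that for all $\chi\ge\chi_1$,
\begin{equation}\label{absorb}
|J|\,|\nabla\phi|+|d-1|\,K\,|\Delta\phi|\le2\nu D\phi.
\end{equation}
This is possible by Lemmas \ref{weight} and \ref{point}.

\subsection{A Poincar\'e inequality with two equilibria}

The next lemma says that small dissipation forces the solution to be close to one of the two equilibria on the whole scale $\sqrt\chi$.

\begin{lem}\label{two}
There is $\Lambda>0$, depending on $a,b,r$ but not on $\chi$, such that for all $y\in\R^n$ and $t\in(0,T_I)$,
\[
\min\big\{\av\eta,\ \av{|\eta-H_0|}\big\}\le\Lambda\av D.
\]
\end{lem}

\begin{proof}
In this proof the constants $\Lambda_i$ may depend on $a,b,r$. The continuous function $D_0:=A+\frac rbR^2$ vanishes on $[0,\infty)\times I$ exactly at $(u_*,v_*)$ and $(0,1)$. We make three observations.

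Near $(u_*,v_*)$, \eqref{Hbd} and \eqref{zR} give $H\le\Lambda_1((u-u_*)^2+R^2)\le\Lambda_2D_0$.

Near $(0,1)$, we have $u|L|\le\Lambda_1A$ and $(1-v)^2\le Cf(v)^2\le\Lambda_1(R^2+u^2)$. Hence \eqref{HH0} gives $|H-H_0|\le\Lambda_2D_0$.

Outside any fixed neighborhoods of these two points, $H+H_0\le\Lambda_3D_0$. This follows by compactness for $u\le M$, and from \eqref{Hbd} and \eqref{large} for $u\ge M$.

Let $\theta:=(1-v_*)/4$, and choose the neighborhoods so that $v\le v_*+\theta$ in the first and $v\ge1-\theta$ in the second. Put $\bar v:=\av v$. If $\bar v\le v_*+2\theta$, then $|v-\bar v|\ge\theta$ in the second neighborhood, and so
\[
H\le\Lambda_4\big(D_0+(v-\bar v)^2\big)\qquad\text{everywhere}.
\]
If $\bar v>v_*+2\theta$, then $|v-\bar v|\ge\theta$ in the first neighborhood, and so
\[
|H-H_0|\le\Lambda_4\big(D_0+(v-\bar v)^2\big)\qquad\text{everywhere}.
\]
By \eqref{poinc}, \eqref{gradK} and \eqref{lam},
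\[
\av{(v-\bar v)^2}\le\frac{4\chi}{\ell^2}\av{|\nabla v|^2}\le\frac{8rb}{\ell^2}\av K.
\]
Since $\eta=H+K$ and $D_0+K\le D$, the claim follows in both cases.
\end{proof}

\subsection{Decay of the weighted energy}

From now on let $\chi\ge\chi_0:=\max\{\chi_1,4n\Lambda/\nu\}$, and put $\kappa:=\nu/\Lambda$. Note that $\kappa$ does not depend on $\chi$.

\begin{lem}\label{decay}
For all $y\in\R^n$ and $t\in[0,T_I)$,
\begin{equation}\label{bound}
\av{\eta(t)}_y+\int_0^t\av{\nu D+G}_y\le\sigma
\end{equation}
and
\begin{equation}\label{exp}
\av{\eta(t)}_y\le\frac{2\sigma^2}{\av{u_0}_y}\,e^{-\kappa t}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y(t):=\av{\eta(t)}_y$. For $T<T_I$, the functions $\eta,K,J,D$ are bounded and continuous on $\R^n\times[0,T]$, so $Y$ is continuous. We multiply \eqref{pointineq} by $\phi$ and a spatial cut-off function, integrate, and remove the cut-off, using Fatou's lemma for $G$. By \eqref{absorb} this gives, in the sense of distributions,
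\[
Y'+\av{2\nu D+G}\le\int\eta\,\Delta\phi=\int(\eta-H_0)\,\Delta\phi.
\]
Using both forms of the right-hand side, we see from Lemmas \ref{weight} and \ref{two} that it is at most $4n\lambda^2\Lambda\av D\le\nu\av D$. Therefore
\begin{equation}\label{lyap}
Y'+\av{\nu D+G}\le0.
\end{equation}
At $t=0$ we have $K=0$ and $v=1$, and $L\le0$ by \eqref{init}. So \eqref{HH0} yields
\[
Y(0)\le H_0-\tfrac34\av{u_0}<H_0\le\sigma.
\]
This proves \eqref{bound}, and shows that $Y<H_0$ at all times. Since $\av{|\eta-H_0|}\ge H_0-Y$, Lemma \ref{two} and \eqref{lyap} imply
\[
Y'\le-\kappa\min\{Y,H_0-Y\}\le-\kappa\,\frac{Y(H_0-Y)}{H_0}.
\]
Comparison with the logistic equation gives $\frac{Y(t)}{H_0-Y(t)}\le\frac{Y(0)}{H_0-Y(0)}e^{-\kappa t}$, and \eqref{exp} follows.
\end{proof}

It remains to keep $v$ inside $I$. This is the only place where the condition $n=1$ in (H2) is used.

\begin{lem}\label{boot}
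If the structural constant $\delta$ is small enough, then $T_I=\tm$.
\end{lem}

\begin{proof}
There is nothing to prove if $I=[0,1]$, so assume (H2). For $t<T_I$ and $y\in\R$, the estimates \eqref{bound}, \eqref{Hbd} and \eqref{gradK} give
\[
\av{z^2}_y\le Cb,\qquad\lambda^{-2}\av{v_x^2}_y\le Crb.
\]
On the interval $P:=(y-1/\lambda,y+1/\lambda)$ we have $\phi_y\ge\lambda/5$. Hence
\[
|v(y,t)-v_*|\le\frac\lambda2\int_Pz+\int_P|v_x|\le C\av{z^2}_y^{1/2}+\frac C\lambda\av{v_x^2}_y^{1/2}\le C\sqrt{rb}.
\]
Since $1-v_*\le Cb$, we conclude that $1-v\le C\sqrt\delta$ on $\R\times[0,T_I)$. Choose $\delta$ so that $C\sqrt\delta\le(1-\underline v)/2$. If $T_I<\tm$, then $v_t$ is bounded on $\R\times[0,T]$ for some $T>T_I$. So $v$ stays in $I$ beyond $T_I$, a contradiction.
\end{proof}

This fixes $\delta$. The estimates \eqref{bound} and \eqref{exp} now hold on $[0,\tm)$.

\section{Global existence}\label{s4}

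In this section $C$ may also depend on $a,b,r,\chi$ and $u_0$. We write $\Gamma_s$ for the heat kernel, $\|\cdot\|_\infty$ for the norm in $L^\infty(\R^n)$, and $w:=1-v$.

\subsection{Bounded classical solutions in the case $n\le2$}

As is well known for chemotaxis systems, a bound in $L\log L$ suffices in these dimensions. We give a short proof for the uniformly local setting.

\begin{proof}[Proof of Theorem \ref{th1} (i)]
Take $\eps=0$. By \eqref{bound}, \eqref{Hbd}, \eqref{tails} and \eqref{large}, for $k\ge M+1$ we have
\[
\theta_k:=\sup_{t<\tm}\sup_{y\in\R^n}\int_{B_1(y)}(u-k)_+\le\frac{C}{\log(k/\sigma)-1}.
\]
Let $T<\tm$ and $S:=\sup_{t\le T}\|u(t)\|_\infty$. The constants below do not depend on $k$ or $T$. Splitting $u\le k+(u-k)_+$, we find for $t\le T$ and $s>0$ that
\[
\big\||\nabla\Gamma_s|*u(t)\big\|_\infty\le Cs^{-1/2}\Big(k+\min\big\{S,(1+s^{-n/2})\theta_k\big\}\Big).
\]
For $n\le2$ we have $1+s^{-n/2}\le2+1/s$, and $\int_0^\infty s^{-1/2}\min\{S,\theta_k/s\}\,ds=4\sqrt{S\theta_k}$. Thus
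\begin{equation}\label{ker}
\int_0^te^{-s}\big\||\nabla\Gamma_s|*u(t-s)\big\|_\infty\,ds\le C\big(k+\sqrt{S\theta_k}\big),
\end{equation}
and the same holds with $\Gamma_{ds}$ in place of $\Gamma_s$. We write the system as
\[
w_t=d\Delta w-w+(w-rR),\qquad u_t=\Delta u-u-\chi\nabla\cdot(u\nabla v)+u(1+g),
\]
where $|w-rR|\le C(1+u)$ and $u(1+g)\le(1+\sigma)^2/4$. The Duhamel formula for $w$ and \eqref{ker} give $\|\nabla v(t)\|_\infty\le C(k+\sqrt{S\theta_k})$. The formula for $u$ then gives
\[
S\le C+C\big(k+\sqrt{S\theta_k}\big)^2\le C\big(k^2+S\theta_k\big).
\]
Choosing $k$ so large that $C\theta_k\le\frac12$, we bound $u$ and $\nabla v$ independently of $T$. By Lemma \ref{local}, $\tm=\infty$.
\end{proof}

For later use we note that, with $u$ and $\nabla v$ bounded, the same Duhamel formula bounds $u(\cdot,t)$ in $C^{1/2}(\R^n)$ uniformly in $t\ge0$.

\subsection{Weak solutions in the case $n\ge3$}

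\begin{lem}\label{appglobal}
If $\eps\in(0,1]$, then $\tm=\infty$.
\end{lem}

\begin{proof}
Suppose that $\tm<\infty$, and let $q:=n+3$. The term $\eps p(u)L$ in \eqref{bound} bounds $\int_0^{\tm}\av{u^q}_y\,dt$ uniformly in $y$. Since $q'<\frac{n+2}{n+1}$, the integral
\[
\int_0^{\tm}\!\!\int_{\R^n}|\nabla\Gamma_{ds}|^{q'}\phi_0^{-q'/q}\,dx\,ds
\]
is finite. H\"older's inequality in the Duhamel formula for $\nabla v$ therefore shows that $\nabla v$ is bounded on $\R^n\times(0,\tm)$. As $ug-\eps p\le\sigma^2/4$, it follows that
\[
\|u(t)\|_\infty\le C_\eps+C_\eps\int_0^t(t-s)^{-1/2}\|u(s)\|_\infty\,ds.
\]
By the singular Gronwall lemma $u$ is bounded, contrary to Lemma \ref{local}.
\end{proof}

To pass to the limit we use a bound for $u^2\log u$ and Vitali's theorem, as in \cite[Section 3.2]{HY}.

\begin{proof}[Proof of Theorem \ref{th1} (ii)]
Let $(u_\eps,v_\eps)$ be the global solutions of \eqref{app} for $\eps\in(0,1]$, and let $k\in\mathbb N$. By \eqref{bound} and \eqref{large}, the functions
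\[
u_\eps^2\log(e+u_\eps),\qquad\frac{|\nabla u_\eps|^2}{u_\eps},\qquad|\nabla v_\eps|^2,\qquad\eps p(u_\eps)\log\frac{u_\eps}{u_*}
\]
are bounded in $L^1(B_k\times(0,k))$ independently of $\eps$. By H\"older's inequality, $\nabla u_\eps$ is bounded in $L^{4/3}$ and $u_\eps\nabla v_\eps$ is bounded in $L^1$ on this set. For every $j\ge M$,
\[
\int_0^k\!\!\int_{B_k}\eps p(u_\eps)\le\eps\,k|B_k|\max_{[0,j]}p+\frac{C(k)}{\log(j/\sigma)},
\]
so $\eps p(u_\eps)\to0$ in $L^1$ as $\eps\to0$. The equations now bound $\partial_tu_\eps$ and $\partial_tv_\eps$ in $L^1\big((0,k);(W_0^{1,n+1}(B_k))^*\big)$.

The Aubin--Lions lemma \cite[Corollary 4]{S} and a diagonal argument give a sequence $\eps\to0$ along which $(u_\eps,v_\eps)\to(u,v)$ almost everywhere, $\nabla u_\eps\rightharpoonup\nabla u$ in $L^{4/3}_{\rm loc}$ and $\nabla v_\eps\rightharpoonup\nabla v$ in $L^2_{\rm loc}$. Since $u_\eps^2$ is locally uniformly integrable, $u_\eps\to u$ in $L^2_{\rm loc}$. Hence $u_\eps\nabla v_\eps\rightharpoonup u\nabla v$ in $L^1_{\rm loc}$, and the reaction terms converge in $L^1_{\rm loc}$. We may therefore pass to the limit in the weak form of \eqref{app}.
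\end{proof}

\section{Spreading}\label{s5}

\subsection{An upper bound of order $\sqrt\chi$}

The following estimate is linear in the data. Its proof uses neither (H1) nor (H2), and it is valid for every fixed $\ell\in(0,1]$ in \eqref{lam}.

\begin{lem}\label{upper}
There are $\gamma>0$ and $N\ge1$, independent of $\chi\ge1$, $\eps$ and $u_0$, such that the solution of \eqref{app} satisfies
\[
\av{(u+w)(t)}_y\le Ne^{\gamma t}\av{u_0}_y\qquad\text{for all }y\in\R^n\text{ and }t\in[0,\tm).
\]
\end{lem}

\begin{proof}
Here $C$ may depend on $a,b,r$, but not on $\chi$, $\eps$ or $u_0$. We use
\[
0\le w\le1,\qquad g\le\sigma-u,\qquad-R\le bu,\qquad R^2\le C(w+u^2),\qquad\lambda\le1,\qquad\chi\lambda\le\sqrt\chi.
\]
Integration by parts and Lemma \ref{weight} give
\begin{align*}
\frac d{dt}\av u&\le C\av u-\av{u^2}+C\sqrt\chi\,\av{u|\nabla v|},\\
\frac d{dt}\av w&\le C\av{u+w},\\
\frac d{dt}\av{|\nabla v|^2}&=-2\int(\phi\Delta v+\nabla\phi\cdot\nabla v)(d\Delta v+rR)\le-d\av{|\Delta v|^2}+C\av{|\nabla v|^2+w+u^2}.
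\end{align*}
Since $\nabla w=-\nabla v$, we also have
\begin{align*}
\frac d{dt}\av{uw}&=\int u\,\Delta(\phi w)+\chi\int u\nabla v\cdot\nabla(\phi w)+\av{w(ug-\eps p)}+\av{u(d\Delta w-rR)}\\
&\le-\chi\av{u|\nabla v|^2}+C\sqrt\chi\,\av{u|\nabla v|}+(1+d)\av{u|\Delta v|}+C\av{u+u^2}.
\end{align*}
Let $X:=\av{Nu+w+|\nabla v|^2+uw}$. By Young's inequality,
\[
(1+d)u|\Delta v|\le d|\Delta v|^2+Cu^2,\qquad C(N+1)\sqrt\chi\,u|\nabla v|\le\chi u|\nabla v|^2+C^2(N+1)^2u.
\]
If $N$ is large enough, the term $-N\av{u^2}$ absorbs all other multiples of $\av{u^2}$. We obtain $X'\le\gamma X$ with $\gamma$ independent of $\chi$. As $X(0)=N\av{u_0}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Set
\[
c_-:=\frac{\kappa}{4\sqrt n\,\ell},\qquad c_+:=\frac\gamma\ell.
\]
These numbers do not depend on $\chi$ or $u_0$. Let $(u,v)$ solve \eqref{app}, with $\eps=0$ if $n\le2$ and $\eps\in(0,1]$ if $n\ge3$. Below, $C$ is independent of $\eps$, $y$ and $t$. By \eqref{init} and \eqref{tails},
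\[
\frac1Ce^{-2\sqrt n\lambda|y|}\le\av{u_0}_y\le Ce^{-2\lambda|y|}.
\]
If $|y|\le c_-\sqrt\chi\,t$, then $2\sqrt n\lambda|y|\le\kappa t/2$. So \eqref{exp}, \eqref{Hbd} and \eqref{tails} give
\[
\int_{B_1(y)}(h+z^2)\le Ce^{-\kappa t/2}.
\]
Since $|u-u_*|\le C(h+\sqrt h)$ by \eqref{large} and \eqref{small}, it follows that
\[
\int_{B_1(y)}\big(|u-u_*|+|v-v_*|\big)\le Ce^{-\kappa t/4}.
\]
If $|y|\ge c_+\sqrt\chi\,t$, then $2\lambda|y|\ge2\gamma t$, and Lemma \ref{upper} gives
\[
\int_{B_1(y)}(u+1-v)\le Ce^{-\gamma t}.
\]
Thus \eqref{L1} holds for the solutions of \eqref{app}, uniformly in $\eps$.

If $n\ge3$, then for almost every $t$ the approximate solutions converge almost everywhere in $\R^n$. For such $t$, Fatou's lemma carries the last two estimates over to the weak solution, for all admissible $y$. This proves (ii).

If $n\le2$, then $u(\cdot,t)$ and $v(\cdot,t)$ are bounded in $C^{1/2}(\R^n)$ uniformly in $t$. Every $\psi\in C^{1/2}(\R^n)$ satisfies
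\[
|\psi(y)|\le s^{1/2}\|\psi\|_{C^{1/2}}+Cs^{-n}\int_{B_1(y)}|\psi|\qquad\text{for }s\in(0,1].
\]
Taking $s=e^{-\beta t/(n+1)}$, with $\beta$ from \eqref{L1}, we obtain (i) with a smaller $\beta$. \qed

\end{document}
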